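\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\def\floor#1{\left\lfloor#1\right\rfloor}
\def\ceil#1{\left\lceil#1\right\rceil}
\def\mad{{\rm{mad}}}
\def\lc{{\rm{lc}}}
\def\lcl{{\rm{lc_{\ell}}}}
\def\eps{\varepsilon}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}
\title{The Sparseness Threshold for Linear Choosability Is Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of maximum degree $\Delta$ needs more than $\Delta/2$ colors in any linear coloring. Cranston and Yu asked whether sparse graphs come within a constant of this bound. We determine the exact threshold on the maximum average degree below which the bound is asymptotically correct, even for list coloring: it is $6$. More precisely, we prove:
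(1) if $\mad(G)\le4-\eps$, then $\lcl(G)\le\lceil\Delta/2\rceil+O_\eps(1)$;
(2) if $\mad(G)\le6-\eps$, then $\lc(G)\le\Delta/2+O_\eps(\Delta^{0.93})$ and $\lcl(G)=(1/2+o(1))\Delta$, whereas some graphs with $\mad(G)<6$ need $2\Delta/3$ colors;
(3) if $\mad(G)$ is bounded by any constant, and every three vertices have $o(\Delta)$ common neighbors, then $\lcl(G)=(1/2+o(1))\Delta$.
\end{abstract}

\section{Introduction}

A proper vertex coloring is {\it linear} if no cycle is 2-colored and no vertex has three neighbors of the same color. Equivalently, any two color classes induce a disjoint union of paths. This notion is due to Yuster~\cite{Y}, who showed that $O(\Delta^{3/2})$ colors suffice for graphs of maximum degree $\Delta$, and that this order is best possible. The least number of colors in a linear coloring of $G$ is denoted $\lc(G)$. Its list version $\lcl(G)$, introduced by Esperet, Montassier, and Raspaud~\cite{EMR}, is the least $q$ such that $G$ can be linearly colored from every assignment of lists of size $q$.

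Looking at a vertex of maximum degree gives $\lcl(G)\ge\lc(G)\ge\ceil{\Delta(G)/2}+1$, and trees attain this bound. Cranston and Yu~\cite{CY} asked whether sparse graphs always satisfy $\lc(G)\le\ceil{\Delta(G)/2}+C$ for some constant $C$. The usual measure of sparseness is the {\it maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over nonempty subgraphs $H$ of $G$. The following results give a positive answer when $\mad(G)$ is small.

\begin{theoremA}[\cite{EMR}]
If $\mad(G)<8/3$, then $\lcl(G)\le\ceil{\Delta(G)/2}+3$.
\end{theoremA}

\begin{theoremB}[\cite{CY}] Let $G$ be a graph:\\
(1)~If $\mad(G)<3$ and $\Delta(G)\ge9$, then $\lcl(G)\le\ceil{\Delta(G)/2}+2$.\\
(2)~If $G$ is planar with girth at least $5$, then $\lcl(G)\le\ceil{\Delta(G)/2}+4$.
\end{theoremB}

Further bounds in the range $\mad(G)<3$ appear in~\cite{CH,ZLW}. For denser graphs, the published bounds that we know have a larger coefficient of $\Delta$. For example, Li, Wang, and Raspaud~\cite{LWR} proved $\lc(G)\le0.9\Delta(G)+5$ for planar graphs of large maximum degree. Amini, Esperet, and van den Heuvel~\cite{AEH} obtained $(3/4+o(1))\Delta(G)$ for planar graphs when 2-colored cycles are allowed.

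We find exactly how far the coefficient $1/2$ persists, and we identify the subgraph that is responsible when it fails.

\begin{theorem}\label{main}
For all $\eps>0$ and $d\ge1$ there are constants $C=C(\eps)$ and $\delta=\delta(\eps,d)>0$ such that the following hold for every graph $G$ with maximum degree $\Delta\ge1$:\\
(1)~If $\mad(G)\le4-\eps$, then $\lcl(G)\le\ceil{\Delta/2}+C$.\\
(2)~If $\mad(G)\le6-\eps$, then $\lc(G)\le\Delta/2+C\Delta^{0.93}$.\\
(3)~If $\mad(G)\le d$, $\Delta\ge1/\delta$, and every three vertices have at most $\delta\Delta$ common neighbors, then $\lcl(G)\le\ceil{(1/2+\eps)\Delta}$.
\end{theorem}

Part (3) is the main result. It says that a sparse graph can exceed the trivial lower bound by a constant factor only if it contains $K_{3,t}$ with $t$ linear in $\Delta$. Since $K_{3,t}$ has average degree $6-18/(t+3)$, it gives $\lcl(G)=(1/2+o(1))\Delta$ whenever $\mad(G)\le6-\eps$.

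Three examples show the limits of Theorem~\ref{main}. First, take four vertices, and give each three of them $m$ new common neighbors. This graph has $\mad(G)<6$ and $\Delta=3m$. A color used on $j$ of the $4m$ new vertices must satisfy $3j\le4\cdot2$, so $\lc(G)\ge2m=2\Delta/3$. Thus the number $6$ in part (2) is best possible, and the condition on common neighbors in part (3) cannot be omitted.

Second, take $n\ge4$ vertices with $n\equiv1\pmod3$, and give each three of them one new common neighbor. Now $\mad(G)<6$, there is no $K_{3,3}$, and $\Delta=\binom{n-1}2$. Each color is used on at most $(2n-2)/3$ of the $n\Delta/3$ new vertices, so $\lc(G)\ge\Delta/2+(n-2)/4\ge\Delta/2+\sqrt\Delta/4$. Thus the error term in part (3) cannot be replaced by a constant.

Third, the incidence graph of a projective plane of order $n$ has $\Delta=n+1$ and no 4-cycle. Each color is used on at most $n+2$ of the $n^2+n+1$ points, so $\lc(G)\ge\Delta-2$. Thus the bound on $\mad(G)$ in part (3) cannot be omitted.

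So the question of Cranston and Yu has a positive answer for $\mad(G)\le4-\eps$ and a negative answer for $\mad(G)<6$. In between, we obtain the correct leading term with a power saving. We do not know whether the error term in part (2) can be made constant.

The three proofs begin in the same way. We give each vertex a bounded number of {\it parents}, so that the only substantial constraint is that no vertex has three children of one color. In part (1) each vertex has at most one parent, and we color greedily. In part (2) each vertex has at most two parents, so it acts as an edge of a multigraph, and we use Petersen's theorem. In part (3) the vertices act as edges of a hypergraph, and we prove an approximate list version of Petersen's theorem for hypergraphs. The next three sections treat the three parts in order.

Several ideas come from earlier work. Part (1) is the analogue of a theorem of Bonamy, L\'ev\^eque, and Pinlou~\cite{BLP} on squares of graphs. Splitting vertices along a balanced orientation is the classical proof of Petersen's theorem, and it is used for list edge-coloring in~\cite{HSS,AEH}. Kahn list-colored the edges of hypergraphs with small codegrees~\cite{K96} and of multigraphs~\cite{K00}. Part (3) must handle both situations at once. The idea of treating pairs of large codegree as a graph, when triples have small degree, appears in work of Kahn and Kayll~\cite{KK} on covers. A related recent result is the proof of the Alon--Kim conjecture~\cite{QLS}, which concerns proper edge-colorings and gives the coefficient $3/2$ when no triple lies in two edges. Reserving colors and sparsifying lists at random are standard techniques.

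We use the inequalities of Chebyshev, Chernoff, and Hoeffding, and the Lov\'asz Local Lemma; see~\cite{AS}. Each use of the Local Lemma has a large parameter $N$, namely $M$ or $D$ below. Each bad event has probability $N^{-\omega(1)}$ and shares random variables with only $N^{O(1)}$ other bad events.

\section{$\mad(G)\le4-\eps$ implies $\lcl(G)\le\ceil{\frac{\Delta(G)}2}+O(1)$}
\label{sec2}

A {\it $t$-frame} of $G$ is a choice of a set $X(v)\subseteq N(v)$ with $|X(v)|\le t$ for each vertex $v$, such that every edge $uv$ has $u\in X(v)$ or $v\in X(u)$. If $x\in N(v)\setminus X(v)$, then $x$ is a {\it child} of $v$ and $v$ is a {\it parent} of $x$. The parents of $x$ lie in $X(x)$, so no neighbor of $x$ is both a child and a parent of $x$. We put
\[
X^*(x)=\Bigl(X(x)\cup\bigcup_{v\in X(x)}X(v)\Bigr)\setminus\{x\},
\]
so that $|X^*(x)|\le t+t^2$.

\begin{lemma}\label{frame}
Every graph with $\mad(G)\le d$ has a $\floor d$-frame. If $j\in\{1,2\}$ and $\mad(G)\le2j+2-\eps$, then $G$ has a $(\ceil{18/\eps}+14)$-frame in which each vertex has at most $j$ parents.
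\end{lemma}

\begin{proof}
Order the vertices so that each has at most $\floor{\mad(G)}$ earlier neighbors. The sets of earlier neighbors form a frame, which proves the first statement.

For the second, let $t_0=\ceil{18/\eps}+9$. We assign each ordered pair $(x,v)$ of adjacent vertices either to its first entry or to its second. We want each vertex to receive at most $j$ pairs as a first entry and at most $t_0$ as a second entry. By Hall's theorem, it suffices to show that for all $A,B\subseteq V(G)$, at most $j|A|+t_0|B|$ such pairs lie in $A\times B$.

At most $6|B|$ of these pairs have $x\in B$. At most $j|A|$ of them have $|N(x)\cap B|\le j$. Let $A'$ be the set of vertices outside $B$ with more than $j$ neighbors in $B$, and let $m$ be the number of edges between $A'$ and $B$. Then
\[
(j+1)|A'|\le m\le(j+1-\eps/2)(|A'|+|B|).
\]
So $|A'|\le6|B|/\eps$ and $m\le(18/\eps+3)|B|$, and Hall's condition holds.

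Let $X(v)$ consist of the at most five earlier neighbors of $v$, together with all $x$ such that $(x,v)$ is assigned to $v$. If $v$ is a parent of $x$, then $(x,v)$ is assigned to $x$. Hence $x$ has at most $j$ parents.
\end{proof}

\begin{observation}\label{obs}
Fix a frame, and let $c$ be a coloring with $c(x)\ne c(z)$ whenever $z\in X^*(x)$. Then $c$ is proper, and any two neighbors of a vertex $v$ that have the same color are both children of $v$ or both parents of $v$.
\end{observation}

\begin{proof}
Properness is immediate from the definition of a frame. Let $z$ and $z'$ be distinct neighbors of $v$ with the same color. If $v$ lies in neither $X(z)$ nor $X(z')$, then both are parents of $v$. So suppose that $v\in X(z)$. Since $z'\notin X^*(z)$, we have $z'\notin X(v)$. Thus $z'$ is a child of $v$, and $v\in X(z')$. Exchanging $z$ and $z'$ shows that $z$ is also a child of $v$.
\end{proof}

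These two facts yield Theorem~\ref{main}(1). Here and below, $M$ is an upper bound on the maximum degree.

\begin{theorem}
Let $t=\ceil{18/\eps}+14$. If $\mad(G)\le4-\eps$ and $\Delta(G)\le M$, then $\lcl(G)\le\ceil{\frac M2}+2(t+t^2)$.
\end{theorem}

\begin{proof}
Take a $t$-frame in which each vertex has at most one parent. Form a graph $H$ on $V(G)$ by joining each $x$ to all vertices of $X^*(x)$. Every subgraph of $H$ has average degree at most $2(t+t^2)$. So we can order the vertices so that each has at most $2(t+t^2)$ earlier neighbors in $H$.

Color greedily in this order. At $x$, avoid the colors of its earlier neighbors in $H$, and the colors already used twice on children of its parent. This excludes at most $2(t+t^2)+\floor{\frac{M-1}2}$ colors, so a color is available.

By Observation~\ref{obs}, the coloring is proper, and two neighbors of $v$ with the same color are children of $v$. Hence no vertex has three neighbors of one color. In a 2-colored cycle, consecutive vertices would be children of each other, which is impossible.
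\end{proof}

\section{$\mad(G)\le6-\eps$ implies $\lc(G)\le\frac{\Delta(G)}2+O(\Delta(G)^{0.93})$}
\label{sec3}

When vertices have several parents, greedy coloring loses a constant factor, and 2-colored cycles can occur. The next lemma shrinks the lists so that every constraint, except the one on children, holds automatically. We use it again in Section~\ref{sec4}. For a set $U$ of vertices, let $n(U)$ be the number of vertices that are children of every vertex in $U$.

\begin{lemma}\label{safe}
Fix $t$, let $M$ be sufficiently large, and put $p=M^{-0.7}$ and $\zeta=M^{-0.07}$. Let $G$ be a graph with $\Delta(G)\le M$ and with a given $t$-frame. Suppose each vertex $x$ has a list $L(x)$ of size $q$, where $M^{0.85}\le q\le M$. Then there are lists $L'(x)\subseteq L(x)$ with the following properties.
\begin{enumerate}
\item[(a)] $|L'(x)|\ge(1-\zeta)pq$ for each vertex $x$.
\item[(b)] For each color $\alpha$ and each set $U$ of one or three vertices, at most $p\,n(U)+\zeta pM$ common children $x$ of $U$ have $\alpha\in L'(x)$.
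\item[(c)] Let $\varphi(x)\in L'(x)$ for each $x$. Let $c$ be any coloring such that $c(x)=c(y)$ implies $\varphi(x)=\varphi(y)$, and such that no vertex has three children of one color. Then $c$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $S(x)\subseteq L(x)$ by keeping each color with probability $p$, independently for all vertices and colors. Put $s=pq$, so $M^{0.15}\le s\le M^{0.3}$.

Call distinct vertices $u$ and $v$ {\it partners} if $n(\{u,v\})\ge\sqrt M$. Each vertex has at most $t$ parents, so $\sum_{u\ne v}n(\{u,v\})\le tM$, and $v$ has at most $t\sqrt M$ partners. A child $y$ of $v$ is {\it flagged at $v$} if $y$ has another parent $u$ such that $u$ and $v$ are not partners and $S(u)\cap S(v)\ne\emptyset$. We obtain $L'(x)$ by deleting from $S(x)$ every color $\alpha$ to which one of the following rules applies.
\begin{enumerate}
\item[(R1)] $\alpha\in S(z)$, where $z\in X^*(x)$ or $z$ is a partner of $x$.
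\item[(R2)] $\alpha\in S(z)\cap S(z')$, where $x,z,z'$ are distinct parents of some vertex.
\item[(R3)] $\alpha\in S(y)$, where $y\ne x$ is flagged at some parent of $x$.
\end{enumerate}

We first show that (c) holds for every outcome. By (R1), Observation~\ref{obs} applies to $c$. So three neighbors of a vertex with the same color would all be children or all be parents. The hypothesis on $c$ excludes the first case, and (R2) excludes the second.

Suppose that some cycle is 2-colored. By Observation~\ref{obs}, it contains a vertex $v$ whose two neighbors $x$ and $y$ on the cycle are children of $v$. The other neighbor $u$ of $y$ on the cycle is then a parent of $y$. Since $\varphi(u)=\varphi(v)$, the sets $S(u)$ and $S(v)$ meet, and by (R1) the vertices $u$ and $v$ are not partners. So $y$ is flagged at $v$. But then (R3) deletes $\varphi(y)=\varphi(x)$ from the list of $x$, a contradiction.

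To obtain (a) and (b), we avoid five kinds of bad events. We show that each has probability $\exp(-\Omega(M^{0.01}))$.

(B1) {\it The size of $S(x)$ differs from $s$ by more than $\zeta s/4$.} Chernoff's bound applies, since $\zeta^2s\ge M^{0.01}$.

(B2) {\it Rules (R1) and (R2) delete more than $\zeta s/4$ colors from $S(x)$.} A given color of $L(x)$ is kept and then deleted by these rules with probability at most $p\cdot O(\sqrt Mp+Mp^2)=p\cdot O(M^{-0.2})$. Different colors are independent, so Chernoff's bound applies.

(B3) {\it We have $|S(v)|\le2s$, and more than $M^{0.61}$ vertices are flagged at $v$.} Condition on $S(v)$. The events $S(u)\cap S(v)\ne\emptyset$, for $u\ne v$, are independent, and each has probability at most $2sp\le2M^{-0.4}$. The number of flagged vertices is at most the sum of $n(\{u,v\})$ over the non-partners $u$ for which this event occurs. This sum has mean at most $2tM^{0.6}$, and its terms are at most $\sqrt M$. So Chernoff's bound applies.

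(B4) {\it At most $M^{0.61}$ vertices are flagged at each parent of $x$, and (R3) deletes more than $\zeta s/4$ colors from $S(x)\setminus A$, where $A$ is the union of $S(v)$ over the parents $v$ of $x$.} Condition on these sets $S(v)$, and on the choices of all vertices for the colors in $A$. This determines which vertices are flagged at the parents of $x$, and the remaining choices are still independent. Each color of $L(x)\setminus A$ is now kept and then deleted by (R3) with probability at most $p\cdot tM^{0.61}p=p\cdot tM^{-0.09}$. Different colors are independent, so Chernoff's bound applies.

(B5) {\it Property (b) fails for $U$ and $\alpha$, with $S$ in place of $L'$.} We include this event only if some common child of $U$ has $\alpha$ in its list. Chernoff's bound applies, since $\zeta^2pM=M^{0.16}$.

Each event involves $M^{O(1)}$ random choices, and each choice is involved in $M^{O(1)}$ events. By the Local Lemma, some outcome avoids them all. In this outcome (b) holds. The colors of $S(x)\cap A$ in (B4) are already deleted by (R1). Hence $|L'(x)|\ge(1-3\zeta/4)s$, which gives (a).
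\end{proof}

Recall Petersen's theorem in the following form: the edges of a multigraph of maximum degree $\Delta$ can be colored with $\ceil{\Delta/2}$ colors so that each color appears at most twice at each vertex. Together with Lemma~\ref{safe}, it gives the next result. This implies Theorem~\ref{main}(2), because $\lc(G)\le\Delta(G)^2+1$ covers the graphs of bounded degree.

\begin{theorem}
Fix $\eps>0$ and let $M$ be sufficiently large. If $\mad(G)\le6-\eps$ and $\Delta(G)\le M$, then $\lc(G)\le\frac M2+3M^{0.93}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{frame}, take a frame in which each vertex has at most two parents. Let $q=\ceil{M^{0.85}}$, and apply Lemma~\ref{safe} with every list equal to $\{1,\dots,q\}$. Choose $\varphi(x)\in L'(x)$ uniformly and independently for all $x$.

Fix $v$ and $\alpha$. By (a) and (b), the expected number of children $x$ of $v$ with $\varphi(x)=\alpha$ is at most
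\[
\frac{(1+\zeta)pM}{(1-\zeta)pq}\le(1+3\zeta)\frac Mq.
\]
This number exceeds $(1+4\zeta)M/q$ with probability $\exp(-\Omega(M^{0.01}))$. By the Local Lemma, we can choose $\varphi$ so that this happens for no $v$ and $\alpha$.

For each $\alpha$, form a multigraph with one edge for each $x$ such that $\varphi(x)=\alpha$. This edge joins the parents of $x$; if $x$ has fewer than two parents, we use new vertices of degree 1 as the missing ends. Apply Petersen's theorem to each of these $q$ multigraphs, using disjoint sets of colors, and give each vertex $x$ the color of its edge. By (c), this coloring is linear. The number of colors is at most
\[
q\Bigl((1+4\zeta)\frac M{2q}+1\Bigr)\le\frac M2+3M^{0.93}.\qedhere
\]
\end{proof}

\section{Bounded $\mad(G)$ and no large $K_{3,t}$ imply $\lcl(G)=(\frac12+o(1))\Delta(G)$}
\label{sec4}

We now view the set of parents of each vertex as an edge of a hypergraph. Our hypergraphs have nonempty edges, which may be repeated. The {\it rank} is the largest size of an edge. The {\it degree} of a set of vertices is the number of edges containing it. Distances are measured in the graph that joins two vertices when they lie in a common edge.

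We use two known results. The first is a special case of the bipartite matching theorem of Delcourt and Postle, in which no submatchings are forbidden.

\begin{theoremC}[\cite{DP}]
Fix $k$ and $\eps>0$, and let $K$ be sufficiently large. Consider a hypergraph of rank at most $k+1$ in which every edge has exactly one vertex in a set $A$, and every pair of vertices has degree at most $1$. If the vertices in $A$ have degree at least $(1+\eps)K$ and all other vertices have degree at most $K$, then some matching covers $A$.
\end{theoremC}

\begin{theoremD}[\cite{Hax}]
Let $m$ be a positive integer. Suppose that each vertex of a graph has a list of at least $2m$ colors, and that each color in the list of a vertex appears in the lists of at most $m$ of its neighbors. Then the graph has a proper coloring from these lists.
\end{theoremD}

Theorem~C does not apply directly, because a pair of vertices may have many common children. We treat such pairs as edges of a bipartite multigraph. For each color we choose a random matching in this multigraph, and then each matched pair can be regarded as a single vertex. The Local Lemma requires this matching to be chosen by a local rule. The next lemma provides one, by a variant of the swap rounding in~\cite{CVZ}.

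\begin{lemma}\label{merge}
For each integer $n\ge1$ and each $\eta\in(0,1)$ there is an integer $r=r(n,\eta)\ge1$ with the following property. Let $Q$ be a multigraph whose edges are partitioned into $n$ matchings. Then $Q$ has a random matching that contains each edge with probability exactly $(1-\eta)/n$. It is a function of independent random variables attached to the vertices. Its edges at a vertex $v$ are determined by the given matchings and the variables within distance $r$ of $v$ in $Q$.
\end{lemma}

\begin{proof}
Let the matchings be $M_1,\dots,M_n$. Put $\theta=\eta/(2n)$, and choose an even integer $h$ with $2(1-\theta)^{h/2}\le\theta$. Start with $A_1=M_1$. For $j=2,\dots,n$, we form a matching $A_j$ from $A_{j-1}\cup M_j$, which is a union of paths and cycles. Delete each edge independently with probability $\theta$, and then discard all components with more than $h$ edges. In each remaining component, keep its edges from $M_j$ with probability $1/j$, and otherwise keep its edges from $A_{j-1}$. All coins are attached to edges and stored at an end of the edge. A component uses the coin of its first edge in a fixed order.

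If an edge is discarded, then $h/2$ consecutive edges on one side of it escaped deletion. So in each step, given the past, an edge is deleted or discarded with probability at most $\eta/n$. Also $\frac1i\prod_{j=i+1}^n(1-\frac1j)=\frac1n$. Hence each edge lies in $A_n$ with probability between $(1-\eta)/n$ and $1/n$. Finally, delete each edge of $A_n$ independently with the probability that makes this value exactly $(1-\eta)/n$. Each step looks only $h+2$ edges away, so $r=n(h+2)$ suffices.
\end{proof}

Now we can treat a single color. The following lemma finds a random subfamily of edges that has the structure required by Theorem~C.

\begin{lemma}\label{onecolor}
Fix an integer $k\ge1$ and $0<\eta<1/(20k)$. For every sufficiently large integer $K$ there are $\delta>0$ and $C$ with the following property. Let $D\ge1/\delta$. Let $\cH$ be a hypergraph of rank at most $k$, in which vertices have degree at most $2D$ and triples have degree at most $\delta D$. Then there is a random family $\cC$ of edges of $\cH$, where each $e\in\cC$ receives a set $\Sigma(e)$ of at most $k$ objects called slots, such that:
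\begin{enumerate}
\item[(a)] each slot lies in $\Sigma(e)$ for at most $K$ edges $e\in\cC$, and two distinct slots lie together in $\Sigma(e)$ for at most one $e\in\cC$;
\item[(b)] edges of $\cC$ with pairwise disjoint sets of slots cover each vertex at most twice;
\item[(c)] $\P(e\in\cC)\ge(1-15k\eta)K/D$ and $\P(e,f\in\cC)\le C/D^2$ for all distinct edges $e$ and $f$;
\item[(d)] $\cC$ is a function of independent random variables attached to the vertices and edges of $\cH$, and whether $e\in\cC$ depends only on those within distance $C$ of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the constants in the following order. Take $K\ge2/\eta^3$ with $\eta K>k$ and $\exp(-2(\eta K-k)^2/K)\le\eta$. Put $r_2=r(K,4\eta)$ and $R=K^{r_2+1}$. Choose $\gamma>0$ so that
\begin{equation}\label{gamma}
K(2K)^k\cdot3kR^2\gamma\le\eta.
\end{equation}
Let $T$ be a multiple of $K$ with $T\ge4k/(\gamma\eta)$, and put $r_1=\max\{r(T/K,\eta),r_2\}$. Finally, take $\delta$ sufficiently small. In this proof, the constants hidden by $O(\cdot)$ may depend on all of these except $\delta$.
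\bigskip

{\bf Step 1: Links.}
Call a pair of vertices {\it heavy} if its degree is at least $\gamma D$. The heavy pairs form a graph $F$ of maximum degree at most $2k/\gamma$. A {\it link} of an edge $e$ is a heavy pair $\{u,v\}\subseteq e$ such that all other vertices of $e$ have $F$-distance more than $2r_1$ from both $u$ and $v$. The links of $e$ are disjoint. The vertices of $e$ outside its links are {\it loose} in $e$. For all $u\ne v$,
\begin{equation}\label{loose}
\text{at most $\gamma D$ edges have both $u$ and $v$ loose.}
\end{equation}
This is clear if $\{u,v\}$ is not heavy. If it is heavy, then each such edge contains a third vertex within $F$-distance $2r_1$ of $u$ or $v$. There are $O(1)$ such vertices, and hence $O(\delta D)$ such edges.

Consider the multigraph with one edge for each link of each edge of $\cH$. Orient it so that indegree and outdegree differ by at most 1 at every vertex. Split each vertex of $\cH$ into two {\it nodes}, a left one and a right one. Each link uses the left node of its tail and the right node of its head. Distribute the edges in which a vertex is loose between its two nodes, so that each node lies in at most $D+1$ edges.

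From now on we regard edges and links as sets of nodes. The bound on triples and (\ref{loose}) still hold. The $F$-distance between two nodes means the $F$-distance between the original vertices. Let $m(\lambda)$ be the number of edges that have the link $\lambda$, and let $\ell(u)$ be the number of edges in which the node $u$ is loose.

Form a bipartite multigraph $B$ on the nodes, with $b(\lambda)=\ceil{m(\lambda)T/((1+\eta)D)}$ edges joining the two nodes of each link $\lambda$. Each node lies in at most $2k/\gamma$ distinct links, so
\begin{equation}\label{degB}
\frac{d_B(u)}T\le\frac{D+1-\ell(u)}{(1+\eta)D}+\frac\eta2\le\min\Bigl\{1,\ 1-\frac{\ell(u)}D+\eta\Bigr\}.
\end{equation}
By K\"onig's theorem, the edges of $B$ can be partitioned into $T$ matchings.
\bigskip

{\bf Step 2: Reducing to $K$ matchings.}
Divide these matchings into $K$ groups of size $T/K$. Apply Lemma~\ref{merge}, with parameter $\eta$, to each group independently. This gives random matchings $N_1,\dots,N_K$, whose union we call $Q$. Let $\mu(\lambda)$ be the number of edges of $Q$ joining the nodes of $\lambda$. Then $\mu(\lambda)\le K$, and its mean is $\bar\mu(\lambda)=(1-\eta)Kb(\lambda)/T$. In particular,
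\begin{equation}\label{mubar}
\frac1{\bar\mu(\lambda)}\le\frac{2T}K\qquad\text{and}\qquad\frac{m(\lambda)}{\bar\mu(\lambda)}\le(1+3\eta)\frac DK.
\end{equation}
Give each edge $e$ the weight $w(e)=\prod_\lambda\mu(\lambda)/\bar\mu(\lambda)$, where $\lambda$ ranges over the links of $e$. The factors are independent, since the links of $e$ are more than $2r_1$ apart in $F$. So $\E\,w(e)=1$, and $w(e)\le(2T)^k$.

A node $u$ is {\it good} if all of the following hold.
\begin{enumerate}
\item[(G1)] For each link $\lambda\ni u$, the edges with link $\lambda$ have total weight at most $(1+4\eta)\mu(\lambda)D/K$.
\item[(G2)] The edges in which $u$ is loose have total weight at most $\ell(u)+\eta D$.
\item[(G3)] For each $v\ne u$, the edges in which $u$ and $v$ are loose have total weight at most $2\gamma D$.
\item[(G4)] $d_Q(u)/K\le1-\ell(u)/D+2\eta$.
\end{enumerate}

We show that (G1)--(G3) fail with probability $O(\delta)$. Let $\mathcal E$ be a fixed set of edges containing $u$. For $e\in\mathcal E$, let $w'(e)$ be the product of the factors of $w(e)$ that come from links not containing $u$. The variables $w'(e)$ and $w'(f)$ are independent unless such a link of $f$ is within $F$-distance $2r_1$ of such a link of $e$. Given $e$, this forces $f$ to contain one of $O(1)$ triples, so it holds for $O(\delta D)$ edges $f$. Thus $\sum_{e\in\mathcal E}w'(e)$ has mean $|\mathcal E|$ and variance $O(\delta D^2)$. By Chebyshev's inequality, it is at most $|\mathcal E|+\eta D/(2T)$, except with probability $O(\delta)$.

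This estimate gives (G2) directly. It gives each instance of (G1) by (\ref{mubar}), and each instance of (G3) by (\ref{loose}). There are $O(1)$ instances of (G1). Condition (G3) is automatic unless $\{u,v\}$ has degree more than $\gamma D/(2T)^k$, which leaves $O(1)$ nodes $v$. This proves the assertion.

Next consider (G4). The degree $d_Q(u)$ is a sum of $K$ independent indicators, one for each $N_i$. By (\ref{degB}), its mean is at most $K(1-\ell(u)/D+\eta)$. For an edge $e$, expanding the product writes $w(e)$ as a nonnegative combination of indicators of events, each of which involves at most $k$ of the matchings $N_i$. Conditioning on such an event does not affect the other matchings. So, by Hoeffding's inequality, (G4) fails with conditional probability at most $\exp(-2(\eta K-k)^2/K)\le\eta$. Altogether,
\[
\E\bigl(w(e)\mathbf 1_{\{u\text{ is not good}\}}\bigr)\le\eta+O(\delta)\le2\eta.
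\]
Put $w^*(e)=w(e)$ if all nodes of $e$ are good, and $w^*(e)=0$ otherwise. Then
\begin{equation}\label{wstar}
\E\,w^*(e)\ge1-2k\eta.
\end{equation}
\medskip

{\bf Step 3: Slots.}
Condition on the outcome of Step 2, and consider only edges with $w^*(e)>0$. Apply Lemma~\ref{merge}, with parameter $4\eta$ and fresh variables, to $N_1,\dots,N_K$. Call the resulting matching $N$. Also {\it mark} each node independently with probability $\eta$. There are three kinds of slots, and each may be {\it open} or not.
\begin{itemize}
\item A link $\lambda$ is a slot. It is open if $N$ joins its two nodes and neither is marked.
\item Each node $u$ has an {\it ordinary} slot. It is open if $u$ is unmarked and not covered by $N$.
\item Each node $u$ has a {\it spare} slot. It is open if $u$ is marked.
\end{itemize}
At most one slot at each node is open.

Let $\Sigma(e)$ consist of the links of $e$ and one slot for each loose node $u$ of $e$. This is the spare slot of $u$ if another loose node of $e$ is within $Q$-distance $2r_2$ of $u$, and the ordinary slot otherwise. We say that $e$ {\it uses} the slots in $\Sigma(e)$.

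Each slot has a {\it region}. For the spare slot of $u$, it is $\{u\}$. For the ordinary slot of $u$, or a link with left node $u$, it is the ball of radius $r_2$ around $u$ in $Q$. A region has at most $R$ nodes. Whether a slot is open depends only on the variables and marks in its region. The slots used by one edge have pairwise disjoint regions.

Let $\sigma$ be a slot used by some edge. Let $\rho(\sigma)$ be the probability that $\sigma$ is open, and let $W(\sigma)$ be the total $w^*$-weight of the edges using $\sigma$. We claim that
\begin{equation}\label{load}
\rho(\sigma)\ge\frac1{2K}\qquad\text{and}\qquad W(\sigma)\le\frac{1+4\eta}{1-6\eta}\,\rho(\sigma)D.
\end{equation}
If $\sigma$ is a link $\lambda$, then $\mu(\lambda)\ge1$ and $\rho(\sigma)=(1-\eta)^2(1-4\eta)\mu(\lambda)/K$, so (G1) gives the claim. If $\sigma$ is the ordinary slot of $u$, then by (G4),
\[
\rho(\sigma)=(1-\eta)\Bigl(1-(1-4\eta)\frac{d_Q(u)}K\Bigr)\ge(1-5\eta)\Bigl(\frac{\ell(u)}D+\eta\Bigr),
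\]
so (G2) gives the claim. If $\sigma$ is a spare slot, then $\rho(\sigma)=\eta$, while $W(\sigma)\le R^2\cdot2\gamma D\le\eta D$ by (G3) and (\ref{gamma}).

We need one more estimate. Let $Y$ be a set of at most $kR$ nodes. Say that an edge using $\sigma$ is {\it near $Y$} if it uses another slot whose region meets $Y$. Then
\begin{equation}\label{near}
\text{the edges that use $\sigma$ and are near $Y$ have total $w^*$-weight at most $3kR^2\gamma D$.}
\end{equation}
Indeed, such an edge contains a node $v$ that is not a node of $\sigma$ and is within $Q$-distance $r_2$ of $Y$. There are at most $kR^2$ choices of $v$; fix one. If $\sigma$ is a link, or if $v$ lies in a link of the edge, then the edge contains one of $O(1)$ triples. These edges have total weight $O(\delta D)\le\gamma D$. In the remaining edges, both $v$ and the node of $\sigma$ are loose, so their total weight is at most $2\gamma D$ by (G3).
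\bigskip

{\bf Step 4: Selecting edges.}
Put $K'=(1-11\eta)K$. Each edge $e$ tosses its own coin, which succeeds with probability
\[
\pi(e)=\frac{K'w^*(e)}{D\prod_{\sigma\in\Sigma(e)}\rho(\sigma)}\le K(2K)^k\,\frac{w^*(e)}D=O(1/D).
\]
We {\it select} $e$ if its coin succeeds and all its slots are open. This has probability $K'w^*(e)/D$. Let $\cC$ consist of the selected edges $e$ such that each slot of $e$ is used by at most $K$ selected edges, and no other selected edge shares two slots with $e$.

Property (a) holds by definition. Two selected edges that share a node both use the unique open slot at that node, and each vertex has only two nodes. This proves (b). Every decision in Steps 2--4 is made from variables at bounded distance, which proves (d). The second bound in (c) follows from $\pi(e)=O(1/D)$.

For the first bound in (c), condition further on the event that $e$ is selected. Fix $\sigma\in\Sigma(e)$, and let $Y$ be the union of the regions of the other slots of $e$. Consider the edges $f\ne e$ that use $\sigma$. By (\ref{near}) and (\ref{gamma}), the values $\pi(f)$ of those near $Y$ sum to at most $\eta$. So with probability at least $1-\eta$, none of these is selected. They include every edge that shares $\sigma$ and a second slot with $e$.

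Let $Z$ count the selected edges $f\ne e$ that use $\sigma$ and are not near $Y$. The other slots of such an edge have regions disjoint from all regions of slots of $e$. So $f$ is selected with conditional probability $K'w^*(f)/(D\rho(\sigma))$. By (\ref{load}),
\[
\E Z\le K'\,\frac{1+4\eta}{1-6\eta}\le(1-\eta)K.
\]
Two such edges $f$ and $f'$ are selected independently, unless $f'$ is near the union of the regions of the slots in $\Sigma(f)\setminus\{\sigma\}$. In that case their covariance is at most $\pi(f')$ times the probability that $f$ is selected. So (\ref{near}) and (\ref{gamma}) give ${\rm Var}\,Z\le(1+\eta)\E Z\le2K$. Hence $\P(Z\ge K)\le2/(\eta^2K)\le\eta$.

Summing over the at most $k$ slots of $e$, we see that $e\in\cC$ with conditional probability at least $1-2k\eta$. Now average over Step 2 and use (\ref{wstar}). This gives
\[
\P(e\in\cC)\ge(1-2k\eta)^2\,\frac{K'}D\ge(1-15k\eta)\frac KD.\qedhere
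\]
\end{proof}

Applying Lemma~\ref{onecolor} to all colors independently gives the version of Petersen's theorem that we need. When the edges of $\cH$ have lists, we write $\cH_\alpha$ for the hypergraph of edges whose lists contain $\alpha$.

\begin{lemma}\label{petersen}
For each integer $k\ge1$ and each $0<\eps\le1$ there is $\delta>0$ with the following property. Let $D\ge1/\delta$, and let $\cH$ be a hypergraph of rank at most $k$ whose edges have lists of size at least $(1+\eps)D$. Suppose that in each $\cH_\alpha$, vertices have degree at most $2D$ and triples have degree at most $\delta D$. Then the edges can be colored from their lists so that each color appears at most twice at each vertex.
\end{lemma}

\begin{proof}
We may assume that all lists have size $q=\ceil{(1+\eps)D}$. Choose $0<\eta<1/(20k)$ with
\[
(1+\eps)(1-15k\eta)(1-\eta)^k\ge1+\eps/2,
\]
and put $\xi=\eta^k/(4k)$. Take $K$ large enough for Lemma~\ref{onecolor}, for Theorem~C with $\eps/4$ in place of $\eps$, and so that $(4/\xi)\exp(-\eps^2K/64)\le\exp(-1)$. Then take $\delta$ sufficiently small.

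Independently for each color $\alpha$, let $\cC_\alpha$ be the random family that Lemma~\ref{onecolor} gives for $\cH_\alpha$. Also, each vertex {\it reserves} each color independently with probability $\eta$. A color $\alpha$ in the list of $e$ is a {\it candidate} for $e$ if $e\in\cC_\alpha$ and no vertex of $e$ reserves $\alpha$. It is a {\it reserve color} for $e$ if every vertex of $e$ reserves $\alpha$. The expected number of candidates for $e$ is at least $(1+\eps/2)K$. Call $e$ {\it deficient} if it has fewer than $(1+\eps/4)K$ candidates.

We claim that some outcome has the following two properties.
\begin{enumerate}
\item[(i)] Each edge has at least $\eta^kD/2$ reserve colors.
\item[(ii)] For each vertex $v$ and color $\alpha$, fewer than $\xi D$ edges of $\cH_\alpha$ at $v$ are deficient.
\end{enumerate}
By Chernoff's bound, (i) fails for a given edge with probability $\exp(-\Omega(D))$.

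For (ii), put $n=\lceil\log^2D\rceil$ and fix a set $S$ of $n$ edges. Let $Y_\beta$ be the number of edges in $S$ for which the color $\beta$ is a candidate. The variables $Y_\beta$ are independent. By Lemma~\ref{onecolor}(c),
\[
\sum_\beta\P(Y_\beta\ge1)\ge\sum_\beta\Bigl(\E Y_\beta-\E\binom{Y_\beta}2\Bigr)\ge(1+\eps/2)Kn-\frac{n^2qC}{D^2}\ge(1+\eps/2)Kn-1.
\]
Put $a=\eps/8$. We have $\E\exp(-aY_\beta)\le\exp\bigl(-(1-\exp(-a))\P(Y_\beta\ge1)\bigr)$, and also
\[
(1-\exp(-a))(1+\eps/2)\ge a(1+3\eps/8).
\]
So Markov's inequality gives
\[
\P(\text{all edges of $S$ are deficient})\le\P\Bigl(\sum_\beta Y_\beta<(1+\eps/4)Kn\Bigr)\le\exp(1-\eps^2Kn/64).
\]
At most $2D$ edges of $\cH_\alpha$ contain $v$. Apply Markov's inequality to the number of $n$-sets of deficient edges among them. This shows that (ii) fails for $v$ and $\alpha$ with probability at most
\[
(4/\xi)^n\exp(1-\eps^2Kn/64)\le\exp(1-n).
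\]
By Lemma~\ref{onecolor}(d), each of these bad events depends on $D^{O(1)}$ variables. Each variable belongs to one color, and it affects $D^{O(1)}$ edges. Each edge is involved in at most $kq+1$ bad events. So the Local Lemma proves the claim.

Fix such an outcome, and let $A$ be the set of edges that are not deficient. Form an auxiliary hypergraph whose vertices are the members of $A$ and the slots of all colors, where slots of different colors are distinct. For each $e\in A$ and each candidate $\alpha$ for $e$, it has an edge consisting of $e$ and the slots of $e$ in $\cC_\alpha$. By Lemma~\ref{onecolor}(a) and Theorem~C, some matching covers $A$. This matching colors each edge of $A$ with a candidate. By Lemma~\ref{onecolor}(b), each color appears at most twice at each vertex.

It remains to color the deficient edges. By (ii), each deficient edge meets at most $k\xi D=\eta^kD/4$ other deficient edges whose lists contain a given color. By (i) and Theorem~D, we can give them reserve colors so that intersecting deficient edges get distinct colors. A color reserved at $v$ appears at $v$ only on deficient edges, and any other color appears at $v$ only on edges of $A$. So the combined coloring is as required.
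\end{proof}

We now combine Lemmas~\ref{safe} and~\ref{petersen} to prove Theorem~\ref{main}(3).

\begin{theorem}\label{general}
For all $d\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for every integer $M\ge1/\delta$. If $\mad(G)\le d$, $\Delta(G)\le M$, and every three vertices of $G$ have at most $\delta M$ common neighbors, then $\lcl(G)\le\ceil{(\frac12+\eps)M}$.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1/4$. Put $k=\floor d$, and let $\delta_0$ be the constant of Lemma~\ref{petersen} for $k$ and $\eps$. Take $\delta\le\delta_0/4$ so small that $M$ is large enough for what follows.

By Lemma~\ref{frame}, $G$ has a $k$-frame. Given lists of size $q=\ceil{(\frac12+\eps)M}$, let $L'$, $p$, and $\zeta$ be as in Lemma~\ref{safe}. For each vertex $x$ that has a parent, let $e_x$ be its set of parents, and give $e_x$ the list $L'(x)$. These sets form a hypergraph $\cH$ of rank at most $k$.

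Put $D=(1+\zeta)pM/2$, which is at least $1/\delta_0$. By Lemma~\ref{safe}(b), in each $\cH_\alpha$ the vertices have degree at most $2D$, and the triples have degree at most $(\delta+\zeta)pM\le\delta_0D$. By Lemma~\ref{safe}(a), each list has size at least $(1-\zeta)(1+2\eps)pM/2\ge(1+\eps)D$. So Lemma~\ref{petersen} colors $\cH$.

Give each vertex $x$ the color of $e_x$, or any color of $L'(x)$ if $x$ has no parent. No vertex has three children of one color. By Lemma~\ref{safe}(c), with $\varphi=c$, the coloring is linear.
\end{proof}

Together with the lower bound $\lcl(G)>\Delta(G)/2$, Theorem~\ref{general} has the following consequences. In both, $o(1)$ tends to $0$ as $\Delta(G)\to\infty$.

\begin{cor}\label{k3t}
Fix $d$ and $t$. If $\mad(G)\le d$ and $G$ has no $K_{3,t}$ subgraph, then $\lcl(G)=(\frac12+o(1))\Delta(G)$.
\end{cor}

\begin{cor}
Fix $d\ge2$. The graphs with $\mad(G)\le d$ satisfy $\lcl(G)=(\frac12+o(1))\Delta(G)$ if and only if $d<6$. The same is true of $\lc(G)$.
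\end{cor}

\begin{proof}
If $d<6$, then these graphs contain no $K_{3,t}$ with $t\ge18/(6-d)$, so Corollary~\ref{k3t} applies. If $d\ge6$, then they include the first family of examples in the introduction, for which $\lc(G)\ge2\Delta(G)/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and J.H. Spencer, The probabilistic method, 4th ed., John Wiley \& Sons, 2016.

\bibitem{AEH}
O. Amini, L. Esperet, and J. van den Heuvel, {\it Frugal colouring of graphs}, arXiv:0705.0422 (2007).

\bibitem{BLP}
M. Bonamy, B. L\'ev\^eque, and A. Pinlou, {\it List coloring the square of sparse graphs with large degree}, European J. Combin. {\bf 41} (2014), pp. 128--137.

\bibitem{CVZ}
C. Chekuri, J. Vondr\'ak, and R. Zenklusen, {\it Multi-budgeted matchings and matroid intersection via dependent rounding}, Proc. SODA 2011, pp. 1080--1097.

\bibitem{CH}
N. Cohen and F. Havet, {\it Linear and 2-frugal choosability of graphs of small maximum average degree}, Graphs Combin. {\bf 27} (2011), pp. 831--849.

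\bibitem{CY}
D.W. Cranston and G. Yu, {\it Linear choosability of sparse graphs}, Discrete Math. {\bf 311} (2011), pp. 1910--1917; arXiv:1007.1615.

\bibitem{DP}
M. Delcourt and L. Postle, {\it Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

\bibitem{EMR}
L. Esperet, M. Montassier, and A. Raspaud, {\it Linear choosability of graphs}, Discrete Math. {\bf 308} (2008), pp. 3938--3950.

\bibitem{Hax}
P.E. Haxell, {\it A note on vertex list colouring}, Combin. Probab. Comput. {\bf 10} (2001), pp. 345--347.

\bibitem{HSS}
A.J.W. Hilton, T. Slivnik, and D.S.G. Stirling, {\it Aspects of edge list-colourings}, Discrete Math. {\bf 231} (2001), pp. 253--264.

\bibitem{K96}
J. Kahn, {\it Asymptotically good list-colorings}, J. Combin. Theory Ser. A {\bf 73} (1996), pp. 1--59.

\bibitem{K00}
J. Kahn, {\it Asymptotics of the list-chromatic index for multigraphs}, Random Structures Algorithms {\bf 17} (2000), pp. 117--156.

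\bibitem{KK}
J. Kahn and P.M. Kayll, {\it Fractional v. integral covers in hypergraphs of bounded edge size}, J. Combin. Theory Ser. A {\bf 78} (1997), pp. 199--235.

\bibitem{LWR}
C. Li, W. Wang, and A. Raspaud, {\it Upper bounds on the linear chromatic number of a graph}, Discrete Math. {\bf 311} (2011), pp. 232--238.

\bibitem{QLS}
C. Qiao, Z. Lu, and H. Song, {\it The proof of the Alon--Kim conjecture}, arXiv:2611.13698 (2026).

\bibitem{Y}
R. Yuster, {\it Linear coloring of graphs}, Discrete Math. {\bf 185} (1998), pp. 293--297.

\bibitem{ZLW}
X. Zhang, G. Liu, and J.-L. Wu, {\it $k$-forested choosability of graphs with bounded maximum average degree}, arXiv:1102.3987 (2011).

\end{thebibliography}
\end{document}
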